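\documentclass[preprint,aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Ground state of the isovector spin-one superfluid in two-flavor quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Color-antitriplet, isospin-one, spin-one pairing of two degenerate
quark flavors is analyzed in weak-coupling BCS theory with all 27
complex components of the order parameter retained. Quasiquark
dispersion laws of new phases, in which color is locked to isospin,
are derived for any quark mass. They show that neither the ferromagnetic
phase nor the color-spin locked phase is the ground state at any
temperature. Just below $T_c$ the absolute minimum is determined for
massive quarks. It is trigonal and breaks time reversal, unless the
pairing is nearly transverse, in which case it is cubic. For massless
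quarks at $T=0$ the condensation energy exceeds that of color-spin
locking by between 11.8\% and 19.1\%.
\end{abstract}

\maketitle

Cold deconfined matter has a Fermi surface, and any attraction between
the quarks on it produces Cooper pairs. The quantum numbers of a pair
are selected by the force. They do not yet determine the phase: the
pair belongs to a multiplet, all members of which have the same
critical temperature $T_c$, and the nonlinear terms of the free energy
decide which superposition condenses. In superfluid ${}^3$He, for
example, weak coupling selects a state in which spin is locked to
orbital motion \cite{BW}.

For two flavors and a general local interaction the Pauli principle
admits four types of condensate. Ho\v{s}ek \cite{hos} described them in
a common formalism, together with a dynamical quark mass $\Sigma$, and
gave the quasiquark dispersion laws for one fixed component of each
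multiplet. The isoscalar spin-zero condensate is the familiar one of
\cite{ARW}. The isoscalar spin-one condensate of the remaining color
was studied further in \cite{BHO,ABCC,yam}. The largest multiplet is the
color antitriplet with isospin one and spin one, $\Phi_{aIi}$, where
$a,I,i=1,2,3$ label color, isospin and spin. In \cite{hos} it is
represented by $\Phi_{333}$ and interpreted as a ferromagnet in both
spin and flavor.

Later work on antitriplet spin-one pairing treats one flavor at a time,
so that the order parameter is a $3\times3$ matrix. The best state known
there is the color-spin locked (CSL) one \cite{schaf,schm,rev}. It has
been compared with the polar, planar and A phases also for massive
quarks \cite{wu}, the minima of the general quartic potential are
classified \cite{bra}, and two-flavor matter has been described by a CSL
condensate for each flavor \cite{agu}. With equal Fermi momenta,
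however, the $uu$, $dd$ and symmetric $ud$ pairs are degenerate. We are
not aware of any minimization over the whole multiplet.

We write $\Phi=\Delta\phi$ with $\Delta\geq0$ and
$\sum|\phi_{aIi}|^2=3$. The ferromagnet is
$\phi_{aIi}=\sqrt3\,\delta_{a3}\delta_{I3}\delta_{i3}$, and CSL for
both flavors is $\phi_{aIi}=\delta_{ai}\delta_{I2}$. The phases which
turn out to be better have the form
\begin{equation}
\phi_{aIi}=\delta_{aI}\,(u_a)_i\, . \label{lock}
\end{equation}
Color is locked to isospin, in analogy with color-flavor locking
\cite{CFL}, and each of the three components has its own spin vector
$u_a$. We distinguish three cases, with $e_a$ the Cartesian unit vectors:
\begin{enumerate}
\item The cylindrical phase, $u_{1,2}=(e_1\pm ie_2)/\sqrt2$, $u_3=e_3$.
\item The cubic phase, $u_a=e_a$.
\item The trigonal phase,
$u_a=(\cos\vartheta\cos\frac{2\pi a}{3},\,
\cos\vartheta\sin\frac{2\pi a}{3},\,i\sin\vartheta)$.
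These vectors are orthonormal for $\tan^2\vartheta=1/2$.
\end{enumerate}

On the Fermi surface the pairing vertex has a longitudinal amplitude
$\alpha$ and a transverse amplitude $\beta$. The tensor vertex
$\gamma_0\gamma_i$ of \cite{hos} has $(\alpha,\beta)=(1,\Sigma/\mu)$,
where $\mu>\Sigma$ is the chemical potential, and the vertex $\gamma_i$
has $(\alpha,\beta)=(\Sigma/\mu,1)$. We allow any $\alpha,\beta\geq0$
with $\alpha\neq\beta$. In this Letter the following statements are
proved for the weak-coupling free energy, Eq.~(\ref{Om}) below.
\begin{enumerate}
\item[(A)] At every $0\leq T<T_c$ the cylindrical phase has a strictly
lower free energy than CSL, which in turn lies below the ferromagnet.
\item[(B)] Let $\beta\neq0$, and let $r=\alpha^2/\beta^2$ differ from
the real root $r_*\simeq0.066$ of $r^3-10r^2+122r-8$. In some
temperature interval just below $T_c$ the absolute minimum over all
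$\Phi$ is unique up to symmetries. It is the cubic phase for $r<r_*$.
For $r>r_*$ it is the trigonal phase, with $\tan^2\vartheta\to1/2$ as
$T\to T_c$. In particular, it is trigonal for the vertex of
\cite{hos} and every $0<\Sigma<\mu$.
\item[(C)] For massless quarks ($\alpha\beta=0$) the dispersion laws
of an arbitrary $\Phi$ follow from one cubic equation. They confine the
ground-state energy at $T=0$ to the intervals (\ref{bounds}).
\end{enumerate}

The self-consistent quasiquarks are defined by the bilinear Lagrangian
\begin{equation}
{\cal L}=\overline\psi(i\gamma^\mu\partial_\mu+\mu\gamma_0-\Sigma)\psi
-\frac12\left[\Phi_{aIi}\,\overline\psi A_a\tau_I\tau_2
\gamma_0\gamma_i\psi^{\cal C}+{\rm H.c.}\right],
\qquad (A_c)_{ab}=i\varepsilon_{abc}\, .
\end{equation}
At weak coupling only positive-energy quarks near the Fermi surface
matter. The scalar vertex $\gamma_5$ pairs each such state with its time
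reverse. Relative to it, $\gamma_0\gamma_i$ inserts the Dirac spin
matrix, and $\gamma_i$ inserts $\gamma_0$ times the spin matrix. Between
spinors with momentum $p_Fk$, $|k|=1$, these reduce to $(D\sigma)_i$
with
\begin{equation}
D=\alpha\,kk^T+\beta\,(1-kk^T),\qquad
s\equiv\tr D^2=\alpha^2+2\beta^2,\qquad \kappa\equiv\alpha^2-\beta^2,
\end{equation}
and with the values of $\alpha,\beta$ quoted above. Dropping the unitary
factor $\tau_2$, the gap matrix is $\Delta M$, where
\begin{equation}
M(k)=\sum_aA_a\otimes B_a\, ,\qquad
B_a=\sum_{I,i}\phi_{aIi}\,\tau_I\otimes(D\sigma)_i\, .
\end{equation}
The quasiquark energies are $E^2=\xi^2+\Delta^2\lambda$. Here
$\xi=(p^2+\Sigma^2)^{1/2}-\mu$, and $\lambda$ runs over the twelve
eigenvalues of $M^\dagger M$. The free energy relative to the normal
state is
\begin{equation}
\Omega=\frac{3\Delta^2}{G}-\frac{\nu}{2}\,T\sum_n
\int_{-\Lambda}^{\Lambda}d\xi\left\langle\ln\det\left(1+
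\frac{\Delta^2M^\dagger M}{\omega_n^2+\xi^2}\right)\right\rangle .
\label{Om}
\end{equation}
The coupling is $G>0$, the cutoff is $\Lambda$, $\nu=\mu p_F/2\pi^2$,
$\omega_n=(2n+1)\pi T$, and the brackets denote the average over $k$.
At $T=0$ the sum becomes an integral. $\Omega$ is invariant under $U(3)$
acting on $a$, under $O(3)$ acting on $I$ or on $i$ (an inversion is just
a phase), and under $\phi\to\bar\phi$, which replaces $M$ by $M^\dagger$.

We begin with the dispersion laws. Put $d_a=Du_a$ and
$b_a=d_a\cdot\sigma$. A dot never includes complex conjugation. For
orthonormal $u_a$ one has $\sum_a|d_a|^2=s$. In a state (\ref{lock}) the
color blocks of $M$ are $M_{ab}=i\varepsilon_{abc}\tau_cb_c$, with $c$ the
third color. Since $\tau_a\tau_c\tau_b=-i\varepsilon_{abc}$ for distinct
indices, conjugation by ${\rm diag}(\tau_1,\tau_2,\tau_3)$ removes the
isospin and turns $M$ into two copies of
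\begin{equation}
N=\begin{pmatrix}0&b_3&b_2\\ b_3&0&b_1\\ b_2&b_1&0\end{pmatrix}.
\label{N}
\end{equation}
With $d=\det(d_1,d_2,d_3)$ the Pauli algebra gives
\begin{equation}
b_2b_3b_1=id+v\cdot\sigma,\qquad b_1b_3b_2=-id+v\cdot\sigma,\qquad
v\cdot v=\prod_a(d_a\cdot d_a)-d^2, \label{pauli}
\end{equation}
where $v=(d_1\cdot d_3)d_2+(d_2\cdot d_3)d_1-(d_1\cdot d_2)d_3$. The last
relation is the determinant of the first.

Let $N'$ be $N$ with its first two block columns interchanged. Using
$(y-b_3)^{-1}=(y+b_3)/(y^2-d_3\cdot d_3)$ to eliminate the first two
colors, we find
\begin{align}
\det(y-N')&=\det\left[y(y^2-d_3\cdot d_3)-b_1(y+b_3)b_2-b_2(y+b_3)b_1
\right]\nonumber\\
&=y^2(y^2-d_3\cdot d_3-2d_1\cdot d_2)^2-4\,v\cdot v\, . \label{schur}
\end{align}
In the cylindrical phase $b_2=b_1^\dagger$ and $b_3=b_3^\dagger$. Hence
$N'$ is Hermitian and $\lambda=y^2$. With $\theta$ the polar angle of $k$,
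we have $d_3\cdot d_3=\beta^2+\kappa\cos^2\theta$,
$2d_1\cdot d_2=s-d_3\cdot d_3$,
$(d_1\cdot d_1)(d_2\cdot d_2)=\frac14\kappa^2\sin^4\theta$ and
$d^2=-\alpha^2\beta^4$.

In the cubic phase $N$ itself is Hermitian, $d=\alpha\beta^2$, and each
$b_a$ is $|d_a|$ times a unitary matrix. A block-diagonal unitary
transformation makes two of the three links of the color triangle
proportional to unity and the third diagonal. Then $N$ splits into two
$3\times3$ matrices with characteristic polynomials
$y^3-sy-2\,{\rm Re}\,\zeta$. Here $\zeta=id\pm|v|$ are the eigenvalues of
the product $b_2b_3b_1$ around the triangle. The same argument applies to
CSL, where $M=\tau_2\sum_aA_ab_a$ with $u_a=e_a$. The product then has
an extra factor $i^3$, so that ${\rm Re}\,\zeta=d$.

In all three phases the eigenvalues are therefore the roots of
\begin{equation}
\lambda(\lambda-s)^2=4w(k), \label{law}
\end{equation}
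each of them fourfold, with
\begin{align}
w_{\rm CSL}&=\alpha^2\beta^4,\nonumber\\
w_{\rm cyl}&=\alpha^2\beta^4+\tfrac14\kappa^2\sin^4\theta\,
(\alpha^2\cos^2\theta+\beta^2\sin^2\theta),\label{w}\\
w_{\rm cub}&=\kappa^2\left[\beta^2(k_1^2k_2^2+k_2^2k_3^2+k_3^2k_1^2)
+\kappa\,k_1^2k_2^2k_3^2\right].\nonumber
\end{align}
The first line reproduces the known CSL gaps \cite{wu}. The ferromagnet
has four vanishing eigenvalues and eight equal to
$\lambda_F=3(\beta^2+\kappa\cos^2\theta)$. This is the angular dependence
found in \cite{BHO}; the law printed in \cite{hos} agrees with it after
the sign of $|\Delta_V|^2$ is reversed.

Statement (A) follows. By (\ref{law}),
\begin{equation}
\det(x+M^\dagger M)=\left[x(x+s)^2+4w\right]^4 ,
\end{equation}
which increases with $w$ for every $x=(\omega_n^2+\xi^2)/\Delta^2$.
Since $w_{\rm cyl}>w_{\rm CSL}$ for almost all $k$, we have
$\Omega_{\rm cyl}<\Omega_{\rm CSL}$ at equal $\Delta>0$. For the
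ferromagnet the determinant is $[x(x+\lambda_F)^2]^4$, where $\lambda_F$
is not constant and $\langle\lambda_F\rangle=s$. Concavity of the
logarithm, the argument familiar from \cite{BW}, gives
$\Omega_{\rm CSL}<\Omega_F$. Below $T_c$ each phase has its minimum at
some $\Delta>0$, so the inequalities hold for the minima as well.

We now turn to the absolute minimum near $T_c$. In terms of the moments
$W_j(\phi)=\langle\tr(M^\dagger M)^j\rangle$, of which $W_1=8s$,
\begin{equation}
\Omega=-t\Delta^2+c_2W_2\Delta^4-c_3W_3\Delta^6+O(\Delta^8),\qquad
c_j=\frac{\nu T}{2j}\sum_n\int_{-\Lambda}^{\Lambda}
\frac{d\xi}{(\omega_n^2+\xi^2)^j}>0 . \label{GL}
\end{equation}
The coefficient $t=8sc_1-3/G$ has $dt/dT<0$, and its zero defines $T_c$.
As in $d$-wave pairing \cite{mer}, the quartic term will leave a
degeneracy which the sixth-order term resolves. We shall find all minima
of $W_2$, maximize $W_3$ among them, and finally control the remainder.

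Multiplication of the color matrices gives
\begin{equation}
(M^\dagger M)_{ab}=Q\,\delta_{ab}-R_{ab},\qquad
Q=\sum_aB_a^\dagger B_a,\qquad R_{ab}=B_b^\dagger B_a .
\end{equation}
With $\tilde Q=\sum_aB_aB_a^\dagger$ it follows that
\begin{equation}
\tr M^\dagger M=2\tr Q,\qquad
\tr(M^\dagger M)^2=\tr Q^2+\tr\tilde Q^2 . \label{traces}
\end{equation}
The matrices $Q$ and $\tilde Q$ are $4\times4$ with average trace $4s$, so
\begin{equation}
W_2=8s^2+\left\langle\tr(Q-s)^2+\tr(\tilde Q-s)^2\right\rangle .
\end{equation}
Introduce the $3\times3$ matrices $(\phi_I)_{ai}=\phi_{aIi}$ and the
Hermitian combinations $X_0=\sum_I\phi_I^\dagger\phi_I$ and
$X_K=i\sum_{IJ}\varepsilon_{IJK}\phi_I^\dagger\phi_J$. Then
$Q=L(X_0)+\sum_K\tau_KL(X_K)$, where (summing over $i,j,l$)
\begin{equation}
L(X)=X_{ij}(D\sigma)_i(D\sigma)_j
=\beta^2\tr X+\kappa\,k\cdot Xk+i\varepsilon_{ijl}X_{ij}(\tilde D\sigma)_l
\end{equation}
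and $\tilde D=\beta^2kk^T+\alpha\beta(1-kk^T)$. Note that $L(1)=s$.

For $\beta\neq0$ the map $L$ is injective. Indeed, suppose that $L(X)=0$
for all $k$. The coefficient of $k\cdot\sigma$ shows that $X$ is
symmetric. The scalar part, with $\kappa\neq0$, shows that $X$ is a
multiple of unity, and $L(1)=s$ gives $X=0$. Thus
$\langle\tr(Q-s)^2\rangle$ is a positive definite quadratic form in
$X_0-1$ and $X_K$. The same holds for $\tilde Q$, which is $Q$ evaluated
at $\bar\phi$. Consequently $W_2\geq8s^2$, with equality exactly on the
set ${\cal V}$ defined by
\begin{equation}
\phi_I^\dagger\phi_J=\phi_J^\dagger\phi_I,\qquad
\sum_I\phi_I^\dagger\phi_I=1 . \label{V}
\end{equation}

These equations can be solved completely. After an isospin rotation,
$\phi_1$ has the largest rank among the real combinations of the
$\phi_I$. Suppose that $\phi_1z=0$ for a vector $z\neq0$. Then $\phi_Jz$
lies in the range of $\phi_1$, since otherwise adding a small real
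multiple of $\phi_J$ would increase the rank. It is also orthogonal to
that range, because $\phi_1^\dagger\phi_Jz=\phi_J^\dagger\phi_1z=0$. So
all $\phi_Jz$ vanish, which contradicts the second equation. Hence
$\phi_1$ is invertible. The first equation now says that the matrices
$\phi_J\phi_1^{-1}$ are Hermitian and commute, and a color rotation makes
them diagonal. Up to such a rotation ${\cal V}$ therefore consists of
the tensors
\begin{equation}
\phi_{aIi}=(m_a)_I\,(u_a)_i\, . \label{tripod}
\end{equation}
The $m_a$ are arbitrary real unit isovectors, and by the second equation
the $u_a$ form an arbitrary orthonormal basis of $\mathbb C^3$. If the
three $m_a$ coincide, (\ref{tripod}) is CSL up to color and isospin
rotations.

On ${\cal V}$ we have $Q=\tilde Q=s$, $\tr R=4s$ and $\tr R^2=4s^2$.
Hence $\tr(M^\dagger M)^3=12s^3-\tr R^3$. With $B_a=\hat m_ab_a$ and
$\hat m_a=m_a\cdot\tau$,
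\begin{equation}
\tr R^3=\sum_{abc}\tr(\hat m_b\hat m_a\hat m_c)^2\;
\tr\big(b_b^\dagger b_ab_c^\dagger b_bb_a^\dagger b_c\big).
\end{equation}
The isospin trace equals 2 whenever two indices coincide. For distinct
indices it equals $2-4\chi^2$ by (\ref{pauli}), where
$\chi=\det(m_1,m_2,m_3)$. The spin trace is unchanged by a cyclic
permutation of $a,b,c$ and is complex conjugated by a transposition. At
$\chi=0$ the sum is the same as for coinciding $m_a$, that is for CSL,
whose third moment is $8s^3+48\alpha^2\beta^4$ by (\ref{law}). Therefore
\begin{equation}
W_3=8s^3+48\left(\alpha^2\beta^4+\chi^2Z\right),\qquad
Z=\tfrac12{\rm Re}\left\langle\tr\big(b_2^\dagger b_1b_3^\dagger b_2
b_1^\dagger b_3\big)\right\rangle . \label{W3}
\end{equation}

The averaged trace in $Z$ is rotationally invariant and linear in each of
the six vectors $u_a,\bar u_a$. It is thus a combination of products of
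three scalar products. Because $\bar u_a\cdot u_b=\delta_{ab}$, only $1$
and $|u_a\cdot u_b|^2$ with $a\neq b$ survive. Symmetry under
permutations then gives
\begin{equation}
Z=Z_0+Z_1q,\qquad q=\sum_{a<b}|u_a\cdot u_b|^2 .
\end{equation}
Two examples fix the constants. The cubic basis has $q=0$, and
(\ref{pauli}) gives
$Z=\langle\prod_a(\beta^2+\kappa k_a^2)\rangle-2\alpha^2\beta^4$. Here
$\langle k_1^2k_2^2\rangle=1/15$ and $\langle k_1^2k_2^2k_3^2\rangle=1/105$.
The cylindrical basis has $q=1$, and the matrix under the trace is
$b_1^2b_3b_2^2b_3=\prod_a(d_a\cdot d_a)$. Here
$\langle\sin^4\theta\rangle=8/15$ and
$\langle\sin^4\theta\cos^2\theta\rangle=8/105$. We obtain
\begin{align}
Z_0&=-\alpha^2\beta^4+\frac{\beta^2\kappa^2}{5}+\frac{\kappa^3}{105},
\qquad Z_0+Z_1=\frac{2\kappa^2}{105}(\alpha^2+6\beta^2)>0,\nonumber\\
Z_1&=\alpha^2\beta^4-\frac{\beta^2\kappa^2}{15}+\frac{\kappa^3}{105}
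=\frac{\beta^6}{105}\,(r^3-10r^2+122r-8). \label{Z}
\end{align}
The last polynomial is increasing, so $Z_1$ has the sign of $r-r_*$.
Since $Z$ can be made positive, the maximum of $W_3$ requires $\chi^2=1$.
The $m_a$ are then orthonormal, and the state is equivalent to
(\ref{lock}). Moreover $q$ must be as small as possible for $r<r_*$, and
as large as possible for $r>r_*$.

To find the range of $q$, consider the symmetric unitary matrix
$\Gamma_{ab}=u_a\cdot u_b$. It determines the basis up to $O(3)$, because
a matrix which is both unitary and orthogonal is real. The phases of the
$u_a$ can be changed by color rotations. For $q=0$ we may take
$\Gamma=1$, which is the cubic state. If one off-diagonal element of
$\Gamma$ vanishes, orthogonality of the rows forces a second one to
vanish, and $q\leq1$. Otherwise we choose the phases so that all three
are real. By unitarity the diagonal matrix ${\rm Im}\,\Gamma$ commutes
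with ${\rm Re}\,\Gamma$, so it is a multiple $\gamma$ of unity, and
$({\rm Re}\,\Gamma)^2=1-\gamma^2$. Up to an overall sign, therefore,
$\Gamma=i\gamma+(1-\gamma^2)^{1/2}(1-2nn^T)$ with a real unit vector $n$.
From $2q=3-\sum_a|\Gamma_{aa}|^2$ we find
\begin{equation}
q=(1-\gamma^2)\left[\frac43-2\sum_a\Big(n_a^2-\frac13\Big)^2\right].
\label{q}
\end{equation}
The maximum $q=4/3$ is reached, up to phases, only at
$\Gamma_{ab}=\delta_{ab}-2/3$. This is the trigonal basis with
$\tan^2\vartheta=1/2$. In either case $W_3$ attains its maximum on
${\cal V}$ on the symmetry orbit of a single state, which we call
$\phi_*$.

It remains to pass from the expansion (\ref{GL}) to the full free energy.
At $T_c$ the inequality $\ln(1+x)<x$ gives $\Omega>0$ for $\Delta>0$. The
second term of (\ref{Om}) grows at most linearly with $\Delta$, uniformly
in $\phi$ and $T$. So absolute minima exist, and their $\Delta$ tends to
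zero as $t\to0^+$. Setting $\Delta^2=t\eta$ we get the smooth function
\begin{equation}
f=\Omega/t^2=-\eta+c_2W_2\eta^2-t\,c_3W_3\eta^3+O(t^2).
\end{equation}
At the minima $\eta$ stays bounded, because $W_2\geq8s^2$ and $\Omega<0$.
It stays away from zero, because the minimum of $f$ does. Comparing a
minimum $(\eta,\phi)$ with $(\eta,\phi_*)$ gives
\begin{equation}
0\leq c_2\left[W_2(\phi)-8s^2\right]\leq
t\,c_3\eta\left[W_3(\phi)-W_3(\phi_*)\right]+O(t^2).
\end{equation}
Every limit point of minima thus lies in ${\cal V}$ and maximizes $W_3$
there. The minima converge to the orbit of $\phi_*$, with
$\eta\to\eta_0=1/(16s^2c_2)$.

Both extrema are nondegenerate. To see this for $W_2$, write
$\phi_I=(P_I+Y_I)u$ near $\phi_*$. Here $P_I=e_Ie_I^T$, and $u$ is the
unitary matrix with rows $u_a$. To first order in $Y$, the first equation
(\ref{V}) says that for distinct $I,J,K$
\[
(Y_J)_{IK}=0,\qquad {\rm Im}\,(Y_J)_{II}=0,\qquad
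(Y_J)_{IJ}=-\overline{(Y_I)_{JI}}\, .
\]
The second says that the matrix with elements $(Y_I)_{IJ}$ is
anti-Hermitian. These are $24+9$ independent real conditions on 54
variables. The remaining $6+6+9$ directions are exactly the variations of
the $m_a$, the off-diagonal color rotations and the variations of $u$.
Hence ${\cal V}$ is a 21-dimensional manifold near $\phi_*$, and the
Hessian of $W_2$ across it is positive definite.

Modulo symmetries, ${\cal V}$ has six local coordinates. Three are the
products $m_a\cdot m_b$, with
$\chi^2=1-\sum_{a<b}(m_a\cdot m_b)^2+\dots$. The other three describe
$\Gamma$ up to phases. At the trigonal point they are $\gamma$ and $n$ in
(\ref{q}). At the cubic point $\Gamma=e^{iH}$ with $H$ real, symmetric
and zero on the diagonal, and $q=\sum_{a<b}H_{ab}^2+\dots$. As $Z>0$ and
$Z_1\neq0$, the Hessian of $W_3$ in the six coordinates is negative
definite.

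Now restrict $f$ to a small slice through $\phi_*$ orthogonal to its
orbit. For small $t$ every absolute minimum can be moved into this slice
by a symmetry. The implicit function theorem solves the stationarity
conditions for $\eta$ and for the coordinates across ${\cal V}$. What is
left is a smooth function $f_0(t)-t\,c_3\eta_0^3W_3+O(t^2)$ of the six
coordinates. After subtracting $f_0$ and dividing by $t$, the same
theorem shows that it has exactly one stationary point near $\phi_*$.
This proves uniqueness.

The symmetries which fix $\phi_*$ preserve the slice, so they fix the
minimum too. The simultaneous sign change of one isospin component and
of the corresponding color component enforces the form (\ref{lock}). In
the cubic case the reflections and permutations of the axes, compensated
in color and isospin, give $u_a=e_a$ up to a common phase. In the
trigonal case the three vertical mirror planes, each combined with a
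transposition of colors and isospins, give
$u_a=(h\cos\frac{2\pi a}{3},h\sin\frac{2\pi a}{3},h')$. Complex
conjugation combined with the horizontal mirror plane makes $h$ real and
$h'$ imaginary. This completes the proof of (B).

Neither ground state is a ferromagnet: the residual symmetry groups leave
no isovector and no axial vector invariant. By (\ref{w}) the lowest gap of
the cubic phase vanishes at six points, $k=\pm e_a$. The gaps of the
trigonal phase are $\Delta$ times the singular values of (\ref{N}), and
(\ref{schur}) at $y=0$ places its nodes, if any, at $v\cdot v=0$. This
phase also breaks time reversal, which acts as $\phi\to\bar\phi$ up to a
phase and an isospin rotation. Indeed, the three complex lines spanned by
the $u_a$ are the row spaces of the rank-one combinations of the $\phi_I$.
They are unchanged by color and isospin rotations, whereas conjugation
maps them to different lines.

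For massless quarks the spectrum can be found for every $\phi$. If
$\beta=0$, then $(D\sigma)_i=\sqrt s\,k_i\,(k\cdot\sigma)$. If $\alpha=0$,
then $(D\sigma)_i$ is off-diagonal in the helicity basis, its entries
being $\sqrt s$ times the components of the two circular polarization
vectors. In both cases $M^\dagger M$ splits into two $6\times6$ blocks
$M_F^\dagger M_F$, with
\[
M_F=\sum_{a,I}F_{aI}A_a\otimes\tau_I,\qquad
F_{aI}=\sqrt s\,\sum_i\phi_{aIi}\ell_i ,
\]
where $\ell$ is $k$ or a polarization vector. The matrix $M_F\tau_2$ is
antisymmetric, so its squared singular values form three equal pairs
$\lambda_1,\lambda_2,\lambda_3$.

Define $\rho=\tr F^\dagger F$ and the real vector
$g_K=i\sum_{IJ}\varepsilon_{IJK}(F^\dagger F)_{IJ}$. The relations
(\ref{traces}) hold for $M_F$ with $Q,\tilde Q=\rho\pm g\cdot\tau$. They
give $\sum\lambda_j=2\rho$ and $\sum\lambda_j^2=2(\rho^2+g^2)$. The
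product $\lambda_1\lambda_2\lambda_3$ is the squared modulus of the
Pfaffian of $M_F\tau_2$. The Pfaffian is cubic in $F$ and invariant under
color $SL(3,\mathbb C)$, hence proportional to $\det F$. For $F=1$ the
$\lambda_j$ are $1,1,4$, which fixes the constant. The general dispersion
law is therefore
\begin{equation}
\lambda\left[(\lambda-\rho)^2-g^2\right]=4|\det F|^2 . \label{general}
\end{equation}
Since $|\det F|^2\leq(\rho/3)^3$, it implies
$\prod_j(x+\lambda_j)\leq(x+\rho/3)^2(x+4\rho/3)$. The logarithm of the
right-hand side is concave in $\rho$, and $\langle\rho\rangle=s$. At any
temperature, then, no state has a lower $\Omega$ than the spectrum
(\ref{law}) with $w=s^3/27$ would give.

At $T=0$ and in the limit $\Delta\ll\Lambda$ the integrals in (\ref{Om})
are elementary (compare \cite{schm}):
\[
\Omega=\frac{3\Delta^2}{G}-2\nu s\Delta^2\left(1+
\ln\frac{4\Lambda^2}{s\Delta^2}+S\right),\qquad
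S=-\frac{1}{8s}\Big\langle\sum_{j=1}^{12}\lambda_j\ln\frac{\lambda_j}{s}
\Big\rangle .
\]
The minimum over $\Delta$ is $-8\nu\Lambda^2\exp[S-3/(2\nu Gs)]$. Massless
CSL has $S=0$, so $e^S$ is the condensation energy in units of that of
CSL. For a spectrum of the form (\ref{law}) the identity
$\lambda-\lambda\ln\lambda=\int_0^\infty dx\,
[\ln(1+\lambda/x)-\lambda/(1+x)]$ gives
\[
S=\langle{\cal S}(w/s^3)\rangle,\qquad
{\cal S}(z)=\frac12\int_0^\infty dx\,
\ln\left[1+\frac{4z}{x(x+1)^2}\right].
\]
The function ${\cal S}$ is concave and ${\cal S}(0)=0$. At $z=1/27$ the
roots are $\lambda/s=\frac13,\frac13,\frac43$, so
${\cal S}(1/27)=\ln{\cal R}_0$ with ${\cal R}_0=3/2^{4/3}$. Hence such a
spectrum has $e^S\geq{\cal R}_0^{\,27\langle w\rangle/s^3}$, while
$e^S\leq{\cal R}_0$ for every state.

For $\alpha=0$ the cubic phase has $\langle w\rangle/s^3=1/42$. For
$\beta=0$ we use the state defined by
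\[
F=\frac{\sqrt s}{2}\begin{pmatrix}
\sqrt2\,k_3+ik_2&ik_1&0\\ ik_1&\sqrt2\,k_3-ik_2&0\\
0&0&\sqrt2\,(k_1+ik_2)\end{pmatrix}.
\]
It has $\rho=s$, $g=0$ and
$w=|\det F|^2=s^3(1+\cos^2\theta)^2\sin^2\theta/32$, so that
$\langle w\rangle/s^3=13/420$. The ratio ${\cal R}$ of the ground-state
condensation energy to that of CSL thus obeys
\begin{align}
1.118<{\cal R}_0^{9/14}&\leq{\cal R}\leq{\cal R}_0<1.191
\qquad(\alpha=0),\nonumber\\
1.156<{\cal R}_0^{117/140}&\leq{\cal R}\leq{\cal R}_0<1.191
\qquad(\beta=0), \label{bounds}
\end{align}
which proves (C). For $\beta=0$ the ferromagnet has only
$e^S=e^{2/3}/3\simeq0.65$.

The results concern homogeneous states in one pairing channel, in
mean-field theory at the Fermi surface, with a given $\Sigma$ and equal
Fermi momenta of $u$ and $d$. As in \cite{hos}, the coupling is a free
parameter. Gluon exchange does attract in antitriplet spin-one channels
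\cite{ABCC,schaf,fuj}, but the spin-zero isoscalar channel is stronger,
and we do not claim that the phases found here displace it in QCD. A large
mismatch of the Fermi momenta removes the $ud$ pairs and leads back to
the one-flavor problem.

Within the model the interval in (B) has not been estimated, and it need
not be uniform in $\alpha/\beta$. The minimizing state remains
undetermined at lower temperatures, and for $\beta=0$ or $r=r_*$. By (A)
it is neither the ferromagnet nor CSL in any of these cases, and for
massless quarks at $T=0$ its energy is fixed by (\ref{bounds}) to better
than 7\%.

\end{document}
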